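\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Which Whitney towers compute Cochran's invariants]{Which twisted Whitney towers compute Cochran's $\beta^i$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Schneiderman and Teichner computed Cochran's invariants $\beta^1,\dots,\beta^k$ of a $2$-component link from twisted Whitney towers that avoid a family of trees whose size is exponential in $k$. We show that the intersection forest of a tower determines $\beta^k$ if and only if it avoids an explicit list of $7k-2$ trees, and we give the formula. A link of linking number zero bounds a single tower whose forest determines all the $\beta^i$ if and only if its first component is algebraically slice and only finitely many $\beta^i$ are non-zero. We also characterize the links that bound Cochran towers of infinite order in the original sense.
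\end{abstract}

\maketitle

\section{Introduction and statement of results}

Milnor's link invariants \cite{Mi} generalize the linking number, but past the first non-vanishing order they are only residue classes. For a link $L=(L_1,L_2)$ with linking number zero, Cochran \cite{Co} found a sequence of concordance invariants $\beta^i(L)$ that are integers. Choose Seifert surfaces for the two components, each missing the other component, that meet in a knot $\chi$. Then $\beta^1(L)$ is the Sato--Levine invariant, the self-linking of $\chi$ in the framing given by the surfaces, and $\beta^i(L)=\beta^{i-1}(L_1,\chi)$. These integers lift the Milnor invariants $\bar\mu(1^{2i}22)$ \cite{Co1}.

Conant, Schneiderman and Teichner \cite{CST17} gave a $4$-dimensional description of the $\beta^i$. They single out a family of \emph{$\beta$-bad} trees, and call a twisted Whitney tower a \emph{Cochran tower of order $2k$} if it has no framed $\beta$-bad trees of order $\leq 2k$ and no twisted ones of order $\leq k$. Their main theorem \cite[Thm.~1.1]{CST17} says that $L$ bounds such a tower if and only if $\lk(L_1,L_2)=0$ and $\Arf(L_1)=0$, and that for $i\leq k$ the invariant $\beta^i(L)$ is then the total twisting of the Whitney disks with a certain tree $t_i^\infty$. Their closing remark leaves open whether all $\beta$-bad trees have to be excluded, and notes that a shorter list might allow more links to have all their $\beta^i$ computed by one tower.

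We settle both points. Definition~\ref{def:critical} lists $7k-2$ trees, which we call \emph{$k$-critical}. A tower is \emph{$k$-admissible} if its intersection forest contains none of them. The remaining terms in our main result are explained in Sections~\ref{subsec:forests} and~\ref{subsec:combs}.

\begin{theorem}\label{thm:main}
Let $k\geq 1$.
\begin{enumerate}
\item If $L=(L_1,L_2)$ bounds a $k$-admissible twisted Whitney tower in $B^4$, then $L$ has linking number zero, and for all $i\leq k$
\[
\beta^i(L)=\sum_{J^\infty\cong\, t_i^\infty}\omega(W_J)\;+\;2\sum_{t_p\cong\, t_{2i}}\epsilon_p .
\]
The sums run over the twisted Whitney disks $W_J$ and the unpaired intersections $p$ with the indicated trees. The second sum is empty if $i<k$.
\item Let $\cF$ be the intersection forest of a twisted Whitney tower bounded by a link of linking number zero. If $\cF$ contains a $k$-critical tree, then $\beta^k$ takes infinitely many values on the links that bound a tower with forest $\cF$.
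\end{enumerate}
\end{theorem}

Thus a forest determines $\beta^k$ if and only if it has no $k$-critical tree. The second theorem says which links bound such towers.

\begin{theorem}\label{thm:exist}
Let $L=(L_1,L_2)$ have linking number zero.
\begin{enumerate}
\item $L$ bounds a $1$-admissible tower.
\item For $k\geq2$, $L$ bounds a $k$-admissible tower if and only if $\Arf(L_1)=0$.
\item $L$ bounds a tower that is $k$-admissible for every $k$ if and only if $L_1$ is algebraically slice and $\beta^i(L)=0$ for all but finitely many $i$.
\end{enumerate}
In the third case the forest can be taken to consist of the trees $\beta^i(L)\cdot t_i^\infty$ and framed trees of order at most $4$.
\end{theorem}

Parts (1) and (2) follow quickly from the existence statement of \cite{CST17}. The substance is in part (3).

\begin{remark}
Tying a local knot into $L_1$ does not change the $\beta^i$, and can make $L_1$ slice. So, up to local knotting, all Cochran invariants of $L$ are determined by the forest of one tower exactly when only finitely many of them are non-zero.
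\end{remark}

\subsection{Twisted Whitney towers and their intersection forests}\label{subsec:forests}
We work in the smooth category with oriented links, and use the conventions of \cite{CST12,CST25}. A \emph{twisted Whitney tower} $\cW$ bounded by $L$, or \emph{tower} for short, consists of generically immersed disks $W_j\subset B^4$ with $\partial W_j=L_j$ and finitely many Whitney disks, each pairing two intersection points among the disks already present. Rooted trees are written as bracketings, so that $W_{(I,J)}$ pairs points of $W_I\cap W_J$. Towers on annuli in $S^3\times[0,1]$ are defined in the same way.

An unpaired point $p\in W_I\cap W_J$ has a sign $\epsilon_p$ and a \emph{framed tree} $t_p=\langle I,J\rangle$, obtained by joining the two roots. A Whitney disk $W_J$ with relative Euler number $\omega(W_J)\neq0$ has a \emph{twisted tree} $J^\infty$, obtained by giving the root of $J$ the label $\infty$. The \emph{intersection forest} $t(\cW)$ is the collection of all $\epsilon_p\cdot t_p$ and all $\omega(W_J)\cdot J^\infty$. The \emph{order} of a tree is its number of trivalent vertices. These vertices are cyclically oriented, and reversing one of the orientations in $t_p$ changes the sign $\epsilon_p$.

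Deleting from $\cW$ all disks whose trees contain the label $2$ leaves a tower bounded by $L_1$. Its forest consists of the trees of $t(\cW)$ with no label $2$.

\subsection{Combs and critical trees}\label{subsec:combs}
Call a framed or twisted tree a \emph{comb} if every trivalent vertex is adjacent to a univalent vertex labeled $1$. The trivalent vertices of a comb lie along a path, so combs are easy to list. For $a\in\{1,2\}$ put $I_0(a)=a$ and $I_n(a)=(I_{n-1}(a),1)$, and let
\[
c_n(a,b)=\langle I_n(a),b\rangle\quad(n\geq0,\ b\in\{1,2\}),\qquad c_n(a,\infty)=I_n(a)^\infty\quad(n\geq1).
\]
The combs of order $n$ are $c_n(1,1)$, $c_n(1,2)$, $c_n(1,\infty)$ and the two trees
\[
t_n=c_n(2,2),\qquad t_n^\infty=c_n(2,\infty)
\]
of \cite{CST17}. In Theorem~\ref{thm:main}, $t_{2i}$ is oriented as $\langle I_i(2),I_i(2)\rangle$.

\begin{definition}\label{def:critical}
The \emph{$k$-critical} trees are
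\begin{itemize}
\item $t_n$ and $c_n(1,2)$ for $0\leq n\leq 2k-1$,
\item $c_n(1,1)$ for $0\leq n\leq 2k-2$,
\item $c_n(1,\infty)$ for $1\leq n\leq k-1$.
\end{itemize}
\end{definition}

A tower is $k$-admissible for every $k$ exactly when the only combs in its forest are trees $t_i^\infty$.

\begin{example}
The $\beta$-bad trees of \cite{CST17} are the $t_n$ and all trees in which at most one univalent vertex has a label other than $1$. Their number grows exponentially with the order. A Cochran tower of order $2k$ is $k$-admissible and contains no $t_{2k}$, so Theorem~\ref{thm:main}(1) includes the formula of \cite{CST17}. The trees $\langle((1,1),(1,1)),2\rangle$ and $((1,1),(1,1))^\infty$ are $\beta$-bad, but they are not combs and so are never critical.
\end{example}

\subsection{Towers of infinite order}
A \emph{Cochran tower of infinite order} is a tower with no $\beta$-bad trees \cite{CST17}. These can be characterized as well.

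\begin{theorem}\label{thm:cochran}
A link $L$ bounds a Cochran tower of infinite order if and only if $L_1$ bounds a slice disk $D\subset B^4$ such that $L_2$ is null-homotopic in $B^4\smallsetminus D$.
\end{theorem}

There are algebraically slice knots that are not slice \cite{CG}, so Theorem~\ref{thm:exist}(3) covers strictly more links. It also has a relative form, which holds without any finiteness assumption on the $\beta^i$.

\begin{theorem}\label{thm:relative}
Two links $L,L'$ of linking number zero cobound a tower in $S^3\times[0,1]$ whose forest contains no comb if and only if $\beta^i(L)=\beta^i(L')$ for all $i$ and the knots $L_1,L_1'$ are algebraically concordant.
\end{theorem}

For knots, a result of this kind is known. A knot is algebraically slice if and only if it bounds a grope of height $2.5$ \cite[Thm.~1.1]{COT}, or equivalently a Whitney tower of that height (see \cite{Kim}). Our construction has to control the second component at the same time. The recent work of Davis and Park \cite{DP} extends Cochran's invariants to three components and classifies links up to weak cobordism. That is a different relation: it keeps an embedded annulus on $L_1$ and allows surfaces of higher genus on the other components. Section~\ref{subsec:more} relates their invariants to towers without combs.

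Two ingredients come from elsewhere. The passage from towers to claspers is the method of \cite{CST17,CST25}. The fact that claspers with null-homologous leaves preserve abelian invariants goes back to Naik--Stanford \cite{NS} and Garoufalidis--Rozansky \cite{GR}; see also \cite{GK}.

\section{Computing the $\beta^i$ from equivariant linking numbers}\label{sec:linking}

This section collects standard tools in the form we need. Let $L$ have linking number zero and put $X=S^3\smallsetminus L_1$. A closed curve in $X$ is \emph{null} if it has linking number zero with $L_1$. Null curves come with chosen lifts to the infinite cyclic cover of $X$, whose deck group is generated by $t$. Put
\[
s=1-t,\qquad x=s\bar s=-t^{-1}s^2,\qquad R=\{f/g: f,g\in\Z[t^{\pm1}],\ g(1)=\pm1\}\subset\Z[[s]],
\]
where $\bar t=t^{-1}$. An element $f=\bar f$ of $R$ vanishes to even order at $t=1$. So if it lies in $s^{2k+1}R$, then it lies in $x^{k+1}R$.

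The Alexander polynomial of $L_1$ is a unit in $R$, so $H_1(X;R)=H_2(X;R)=0$. Hence for a link $C=\bigcup C_i$ of null curves, $H_1(X\smallsetminus C;R)$ is free on the meridians $\mu_i$. The class of a null curve $y$ is $\sum\lambda(y,C_i)\mu_i$, and this defines the \emph{equivariant linking number} $\lambda$. It is linear in the first variable, hermitian, and equal to the ordinary linking number at $t=1$. For a framed null curve, $\lambda(y,y)$ is computed with the push-off.

The function of Kojima and Yamasaki \cite{KY} is $\eta(L)=\lambda(L_2,L_2)$, for the zero framing. It is a concordance invariant, and by a theorem of Cochran \cite{Co} (see also \cite[Sec.~2]{CST17})
\begin{equation}\label{eq:eta}
\eta(L)=\sum_{i\geq1}\beta^i(L)\,x^i .
\end{equation}

\begin{lemma}\label{lem:surgery}
Let $C$ be a framed link of null curves, disjoint from $L$, on which surgery yields $S^3$. Let $L_C$ be the resulting link and $M=(\lambda(C_i,C_j))$. Then
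\[
\eta(L_C)-\eta(L)=\delta-\delta(1),\qquad\text{where }\ \delta=-\sum_{i,j}\lambda(L_2,C_i)\,(M^{-1})_{ij}\,\lambda(C_j,L_2).
\]
\end{lemma}

\begin{proof}
Since $\det M(1)=\pm1$, the matrix $M$ is invertible over $R$. Let $\mu$ be the meridian of $L_2$. In $H_1(X\smallsetminus(C\cup L_2);R)$ the push-off of $L_2$ equals $\eta(L)\mu+\sum\lambda(L_2,C_i)\mu_i$. Surgery imposes the relations $\sum_jM_{ij}\mu_j+\lambda(C_i,L_2)\mu=0$, so the push-off becomes $(\eta(L)+\delta)\mu$. Subtracting $\delta(1)$ restores the zero framing.
\end{proof}

For a loop $g$ in $X$ write $|g|=\lk(g,L_1)$.

\begin{lemma}\label{lem:commutator}
Let $z$ be a null knot. There is a function $\phi\colon\pi_1(X\smallsetminus z)\to R$, equal to $\lambda(\,\cdot\,,z)$ on null loops, such that
\begin{enumerate}
\item $\phi([g,h])=(1-t^{|h|})\phi(g)-(1-t^{|g|})\phi(h)$;
\item $\phi(hgh^{-1})=\phi(g)+(1-t^{|g|})\phi(h)$ if $|h|=0$;
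\item $\phi(m)\in sR$ for every meridian $m$ of $L_1$, with either orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a based meridian $m_0$ of $L_1$ and put $\phi(g)=\lambda(gm_0^{-|g|},z)$. Then $\phi(gh)=\phi(g)+t^{|g|}\phi(h)$, which gives (1) and (2). Since $\phi(m_0)=0$, it also gives $\phi(gm_0^{\pm1}g^{-1})=(1-t^{\pm1})\phi(g)$, which is (3).
\end{proof}

Now let $\Sigma$ be a Seifert surface for $L_1$, with Seifert form $V(a,b)=\lk(a^+,b)$. The form $a\cdot b=V(a,b)-V(b,a)$ on $H_1(\Sigma)$ is unimodular and skew. Define $P\colon H_1(\Sigma)\to H_1(\Sigma)$ by $Pa\cdot b=V(a,b)$. Then
\begin{equation}\label{eq:adjoint}
Pa\cdot b=a\cdot(1-P)b .
\end{equation}
For a curve $y$ disjoint from $\Sigma$, define $\hat y\in H_1(\Sigma)$ by $\hat y\cdot b=\lk(y,b)$. For versions of the next formula see \cite{PY,DP}.

\begin{lemma}\label{lem:seifert}
Let $y,z$ be disjoint knots in $S^3\smallsetminus\Sigma$, lifted to the same sheet of the cover. For a suitable choice of the positive side of $\Sigma$,
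\[
\lambda(y,z)=\lk(y,z)+\sum_{n\geq1}(\hat z\cdot P^{n-1}\hat y)\,s^n .
\]
In particular, if $\Sigma$ misses $L_2$, then $\eta(L)$ depends only on $V$ and $\hat L_2$.
\end{lemma}

\begin{proof}
By Alexander duality, $y-\hat y^++\hat y^-$ bounds a chain in $S^3\smallsetminus\Sigma$. So its equivariant linking number with $z$ is the ordinary one, which equals $\lk(y,z)$. In the cover, $\hat y^-$ is homologous to $t\hat y^+$ in the complement of the lifts of $z$. Hence $\lambda(y,z)=\lk(y,z)+s\lambda(\hat y^+,z)$. Now iterate, using that $\widehat{a^+}=Pa$.
\end{proof}

Given $L$ and $L'$, choose Seifert surfaces for the first components that miss the second ones, and place the two links on opposite sides of a $2$-sphere. Form the boundary connected sum of the surfaces, and join $L_2$ to $L_2'$ by a band that misses it, with both bands crossing the sphere once. We write $L\#L'$ for any link obtained in this way, and $-L$ for the reversed mirror image of $L$.

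\begin{lemma}\label{lem:sum}\
\begin{enumerate}
\item $\eta(L\#L')=\eta(L)+\eta(L')$ and $\eta(-L)=-\eta(L)$.
\item If $L$ and $L'$ bound towers, then $L\#L'$ bounds a tower whose forest is the union of their forests.
\item If $L\#(-L')$ bounds a tower, then $L$ and $L'$ cobound a tower in $S^3\times[0,1]$ with the same forest.
\end{enumerate}
\end{lemma}

\begin{proof}
The data in Lemma~\ref{lem:seifert} add under $\#$, and mirror imaging reverses linking numbers. This gives (1). For (2), take the boundary connected sum of the two $4$--balls and attach the two bands to the disks. For (3), undo the two band sums in a collar. This gives a tower on annuli bounded by the split union of $L$ and $-L'$. Attaching a $3$-handle along the splitting sphere turns $B^4$ into $S^3\times[0,1]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the following theorem of Conant, Schneiderman and Teichner, whose terms are recalled in Section~\ref{subsec:claspers}.

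\begin{theorem}[\cite{CST25}]\label{thm:CST}
A link bounds a twisted Whitney tower with forest $\cF$ if and only if it is obtained from the unlink by finitely many concordances and surgeries on simple or twisted tree claspers whose trees, with their signs and twistings, make up $\cF$.
\end{theorem}

\subsection{Outline of the proof}
By \eqref{eq:eta} and Theorem~\ref{thm:CST}, we have to find how one clasper surgery changes $\eta$. If the tree is not a comb, the surgery does not change the Seifert data of Lemma~\ref{lem:seifert} (Proposition~\ref{prop:noncomb}). For combs, apart from two of low order, it is a surgery on two null curves, and Lemma~\ref{lem:surgery} gives the change explicitly (Proposition~\ref{prop:comb}). The same formula shows that for a $k$-critical tree, moving the edges of the clasper across the link produces infinitely many values of $\beta^k$ (Proposition~\ref{prop:sharp}).

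\subsection{Clasper conventions}\label{subsec:claspers}
See \cite{Hab,CT,CST25} for details. A tree clasper $\Gamma$ on $L$ is \emph{simple} if its leaves bound disjoint $0$-framed disks, the \emph{caps}, whose interiors miss $\Gamma$ and which each meet $L$ in one point. Each leaf is labeled by the component that its cap meets. An orientation of the surface $\Gamma$ orients the trivalent vertices and the caps, and the sign $\epsilon_\Gamma$ is the product of the signs with which $L$ meets the caps. A \emph{twisted} clasper is defined in the same way, except that one leaf, labeled $\infty$, has framing $\omega(\Gamma)\neq0$ and a cap disjoint from $L$. A \emph{$T$-clasper} is a simple or twisted clasper with labeled tree $T$, and $L_\Gamma$ is the result of surgery. Only $c_0(1,2)$-claspers change the linking number, and they change it by their sign.

We use two standard facts of clasper calculus \cite{Hab,CT}.

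\textbf{Pruning.} A trivalent vertex with two adjacent leaves $\ell,\ell'$ can be replaced by a single leaf without changing the result of surgery. The new leaf is the boundary of a genus one surface in a neighborhood of $\ell$, $\ell'$ and their edges, and it is framed by this surface. The two bands of the surface follow $\ell$ and $\ell'$ with their framings, so the new leaf is the commutator of $\ell$ and $\ell'$. By repeating this, any branch of $\Gamma$ can be \emph{pruned} to one leaf.

\textbf{Claspers with one edge.} Surgery on a clasper with one edge and leaves $A,A'$ is surgery on the framed link obtained by clasping $A$ with $A'$ along the edge. If $A'$ has a simple cap, the surgery band-sums the strand through that cap with a parallel of $A$.

\subsection{Claspers and Cochran invariants}
Throughout this subsection $L$ has linking number zero.

\begin{proposition}\label{prop:noncomb}
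If $T$ is not a comb, then surgery on a $T$-clasper changes neither $\eta(L)$ nor the algebraic concordance class of $L_1$.
\end{proposition}

\begin{proof}
Choose a trivalent vertex that is not adjacent to a univalent vertex labeled $1$, and prune its three branches. Each leaf of the resulting clasper $Y$ is a meridian of $L_2$, or a twisted leaf, or the boundary of a surface in $X$. So every loop in $L_2\cup Y$ is null, and $L_1$ has a Seifert surface $\Sigma$ that misses $L_2\cup Y$.

Surgery on $Y$ is surgery on a $6$-component link, consisting of $0$-framed Borromean rings near the vertex and the three leaves. Its linking matrix has the form $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, so the lower right block of the inverse is zero. Curves outside a neighborhood of $Y$ do not link the Borromean rings, and hence their linking numbers with each other are unchanged. Thus $V$ and $\hat L_2$ are unchanged, and Lemma~\ref{lem:seifert} applies.
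\end{proof}

\begin{lemma}\label{lem:branch}
Let $A$ be the leaf obtained by pruning a branch $I_n(a)$ of a clasper. Let $z$ be a null knot that misses a neighborhood of this branch and the caps of its leaves labeled $1$.
\begin{enumerate}
\item If $a=2$ and $\ell$ is the leaf labeled $2$, then $\lambda(A,z)=\pm t^js^n\lambda(\ell,z)$ for some $j$, and $\lambda(A,A)=0$.
\item If $a=1$ and $n\geq1$, then $\lambda(A,z)\in s^{n+1}R$ and $\lambda(A,A)\in x^nR$.
\item If $a=1$ and $n\geq1$, then any element of $s^{n+1}\Z[t^{\pm1}]$ can be added to $\lambda(A,L_2)$ by crossing changes between $L_2$ and the edge at an innermost leaf of the branch. These moves are isotopies of the clasper in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one pruning step combines a null leaf $A_0$ and a leaf $m$ labeled $1$ into $A_1=\partial G$, where $G$ is the genus one surface. By Lemma~\ref{lem:commutator}(1),
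\begin{equation}\label{eq:step}
\lambda(A_1,z)=\pm t^js\,\lambda(A_0,z)
\end{equation}
for every null knot $z$ disjoint from $G$, with a factor $\pm t^j$ that does not depend on $z$. Apply this to $G$ and to a parallel copy of $G$, once in each variable. This gives
\begin{equation}\label{eq:selfstep}
\lambda(A_1,A_1)=x\,\lambda(A_0,A_0).
\end{equation}
The leaf $\ell$ bounds a $0$-framed disk in $X$, so $\lambda(\ell,\ell)=0$, and (1) follows.

If $a=1$, the first step produces a commutator $A_0=[m,m']$ of two meridians of $L_1$. By parts (1) and (3) of Lemma~\ref{lem:commutator}, $\lambda(A_0,z)\in s^2R$. The framing of $A_0$ comes from a Seifert surface, so $\lambda(A_0,A_0)$ vanishes at $t=1$. Being symmetric, it lies in $xR$. Now \eqref{eq:step} and \eqref{eq:selfstep} give (2).

For (3), take $z=L_2$ and push a finger of the edge at $m$ across $L_2$. This replaces $m$ by $hmh^{-1}$, where $h$ is a based meridian of $L_2$. By letting the finger wind around $L_1$ and choosing the direction of the crossing, we can make $\phi(h)$ any of the monomials $\pm t^j$. By Lemma~\ref{lem:commutator}, $\phi([m,m'])$ changes by $s^2\phi(h)$ times a fixed signed power of $t$. So by \eqref{eq:step} we can add any $\pm t^js^{n+1}$ to $\lambda(A,L_2)$, and we can repeat the move.
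\end{proof}

Part (1) of the next proposition is due to \cite[Sec.~3.4]{CST17}, and part (2) extends the computation for $t_2$ in \cite[Sec.~2]{CST17}.

\begin{proposition}\label{prop:comb}
Let $\Gamma$ be a $T$-clasper on $L$, and put $\Delta=\eta(L_\Gamma)-\eta(L)$.
\begin{enumerate}
\item If $T=t_n^\infty$, then $\Delta=\omega(\Gamma)x^n$.
\item If $T=t_n$, then $\Delta=\pm(t^js^n+t^{-j}\bar s^{\,n})$ for some $j$, with the value at $t=1$ subtracted if $n=0$. If $n=2k>0$, then $\Delta\equiv2\epsilon_\Gamma x^k \bmod x^{k+1}$.
\item If $T=c_n(1,\infty)$, then $\Delta\in x^{n+1}R$.
\item If $T=c_n(1,2)$ with $n\geq1$, then $\Delta\in s^{n+1}R$.
\item If $T=c_n(1,1)$ with $n\geq1$, then $\Delta\in s^{n+2}R$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $T=c_1(1,1)$. With the two components exchanged, $T$ has all labels $2$ and is not a comb. The Sato--Levine invariant is symmetric in the components, so Proposition~\ref{prop:noncomb} shows that $\beta^1$ is unchanged. Hence $\Delta\in x^2R\subset s^3R$.

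In all other cases we prune $\Gamma$ to a clasper with one edge and two null leaves $A,A'$. If $T=c_n(a,b)$ with $b\in\{2,\infty\}$, then $A$ comes from the branch $I_n(a)$ and $A'$ is the leaf labeled $b$. If $T=c_n(1,1)$ with $n\geq2$, then $A$ and $A'$ come from the branches $I_{n-1}(1)$ and $I_1(1)$. Put
\[
v=\lambda(A,L_2),\quad v'=\lambda(A',L_2),\quad \alpha=\lambda(A,A),\quad\alpha'=\lambda(A',A').
\]
Choose the lifts of $A$ and $A'$ to be joined by a lift of the edge. After clasping, their equivariant linking number is $u=\pm1+\lambda(A,A')$, and $u(1)=\pm1$. Lemma~\ref{lem:surgery} gives $\Delta=\delta-\delta(1)$ with
\begin{equation}\label{eq:delta}
\delta=\frac{\alpha'v\bar v+\alpha v'\bar v'-u\bar vv'-\bar uv\bar v'}{u\bar u-\alpha\alpha'},
\end{equation}
and the denominator is a unit of $R$. If $b\in\{2,\infty\}$, the cap of $A'$ misses $L_1$ and $A$, so $u=\pm1$. In addition, $v'=0$ and $\alpha'=\omega=\omega(\Gamma)$ if $b=\infty$, while $v'=\pm t^l$ and $\alpha'=0$ if $b=2$. Lemma~\ref{lem:branch} now gives:
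\[
\begin{array}{lll}
T=t_n^\infty: & v=\pm t^js^n,\ \alpha=0, & \delta=\omega x^n;\\[2pt]
T=t_n: & v=\pm t^js^n,\ \alpha=0, & \delta=-u(\bar vv'+v\bar v');\\[2pt]
T=c_n(1,\infty): & v\in s^{n+1}R,\ \alpha\in x^nR, & \delta=\omega v\bar v/(1-\omega\alpha);\\[2pt]
T=c_n(1,2): & v\in s^{n+1}R,\ \alpha\in x^nR, & \delta=\alpha-u(\bar vv'+v\bar v').
\end{array}
\]
This proves (1), (3), (4) and the first sentence of (2). For $T=c_n(1,1)$ we have $v\in s^nR$, $v'\in s^2R$, $\alpha\in x^{n-1}R$ and $\alpha'\in xR$. Every term in the numerator of \eqref{eq:delta} then lies in $s^{n+2}R$, which proves (5).

It remains to find the sign for $T=t_{2k}$. Since $s^{2k}=(-tx)^k$, we have $\Delta\equiv2\sigma x^k\bmod x^{k+1}$ with $\sigma=\pm1$. The computation above expresses $\sigma$ in terms of the vertex orientations of $\Gamma$ and the directions of the strands through the caps. Reversing a strand of $L_2$ changes the sign of $v$ or $v'$. Reversing a strand of $L_1$ replaces one factor $1-t$ by $1-t^{-1}=-t^{-1}(1-t)$, or the other way round. Reversing a vertex orientation inverts a commutator. Each of these changes reverses $\sigma$. So $\sigma=\kappa\epsilon_\Gamma$, where $T$ is oriented as $\langle I,I\rangle$ with $I=I_k(2)$, and the sign $\kappa$ depends only on $k$.

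To find $\kappa$, start with disjoint disks for the unlink and create by finger moves a framed embedded Whitney disk $W_I$, with no unpaired intersections. An interior twist on $W_I$ gives a tower whose forest consists of $+\langle I,I\rangle$ and $-2\cdot I^\infty$ \cite{CST12}. By Theorem~\ref{thm:CST} and part (1), the unlink has $\beta^k=2\kappa-2$. Hence $\kappa=1$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\cF_0$ consist either of one $k$-critical tree $T\neq c_0(1,2)$ with any coefficient, or of two trees $c_0(1,2)$ with opposite signs. Then $\beta^k$ takes infinitely many values on the links that bound a tower with forest $\cF_0$.
\end{proposition}

\begin{proof}
In Cases 1--4 we start with a $T$-clasper on the unlink $U$ that has the given coefficient, and change crossings between its edges and $U$. By Theorem~\ref{thm:CST}, each surgered link bounds a tower with forest $\cF_0$. We show that $\beta^k$ is a non-constant polynomial in some integer parameters, using the notation of the previous proof. The moves of Lemma~\ref{lem:branch}(3) do not change $u$, $\alpha$ or $\alpha'$.

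\textbf{Case 1:} $T=t_n$ with $n<2k$. Changing a crossing between $U_1$ and the edge at $A'$ multiplies $v'$ by $t^{\pm1}$. So $\delta_j=\pm(t^js^n+t^{-j}\bar s^{\,n})$ occurs for every $j\in\Z$, with a fixed sign. The difference $\delta_j-\delta_{j+1}$ is the same expression with $n+1$ in place of $n$. Hence the $(2k-n)$-th difference of $\beta^k$, as a function of $j$, is the constant $\pm2$.

\textbf{Case 2:} $T=c_n(1,\infty)$ with $n+1\leq k$. Replace $v$ by $v+Ns^k$, using Lemma~\ref{lem:branch}(3). Then $\beta^k$ is a quadratic polynomial in $N$ with leading coefficient $\omega$.

\textbf{Case 3:} $T=c_n(1,2)$ with $2\leq n+1\leq2k$. Replace $v$ by $v+Ns^{2k}$. This changes $\beta^k$ by $\pm2N$.

\textbf{Case 4:} $T=c_n(1,1)$ with $2\leq n\leq2k-2$. Replace $v$ by $v+Ns^{2k-2}$ and $v'$ by $v'+N's^2$. By \eqref{eq:delta}, $\beta^k$ is a polynomial in $N$ and $N'$ in which $NN'$ has coefficient $\pm2$.

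\textbf{Case 5:} $T=c_1(1,1)$, so that $k\geq2$. The links of Case 2 with $n=\omega=1$ bound towers with the single tree $(1,1)^\infty$. One boundary twist makes the twisted Whitney disk framed and creates one intersection with $W_1$. The new forest is $\pm T$. The sign is immaterial, since $T$ has a symmetry that reverses its vertex orientation.

\textbf{Case 6:} $T=c_0(1,1)$. Join two meridian disks of $U_1$ by a band, so that the resulting disk meets $U_1$ with opposite signs, and let $A$ be its boundary. Surgery on $A$ with framing $\pm1$ is one self-crossing change of $U_1$, and the framing can be chosen to give either sign. Lemma~\ref{lem:surgery} gives $\delta=-v\bar v/\lambda(A,A)$ with $v=\lambda(A,U_2)$. By Lemma~\ref{lem:commutator}(2), moving the band across $U_2$ adds any element of $s\Z[t^{\pm1}]$ to $v$, without changing $\lambda(A,A)$. Replacing $v$ by $v+Ns^k$ makes $\beta^k$ a quadratic polynomial in $N$ with leading coefficient $\pm1$.

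\textbf{Case 7:} $\cF_0$ consists of two trees $c_0(1,2)$. Each link of Case 1 with $n=1$ is a band sum of $U$ with the Borromean rings, where one ring is joined to $U_1$ and two are joined to $U_2$. The Borromean rings are undone by two crossing changes of opposite signs between any two chosen rings. So these links bound embedded disks that meet in two points of opposite signs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For (1), apply Theorem~\ref{thm:CST}. The tree $c_0(1,2)$ does not occur, so all links in the sequence have linking number zero. Concordances do not change $\eta$, and by Proposition~\ref{prop:noncomb} neither do trees that are not combs. The combs that may occur are
\[
t_n^\infty,\qquad t_n\text{ and }c_n(1,2)\ \ (n\geq2k),\qquad c_n(1,1)\ \ (n\geq2k-1),\qquad c_n(1,\infty)\ \ (n\geq k).
\]
By Proposition~\ref{prop:comb}, $t_n^\infty$ contributes $\omega x^n$, and $t_{2k}$ contributes $2\epsilon x^k$ modulo $x^{k+1}$. Each of the others contributes a symmetric element of $s^{2k+1}R$, hence an element of $x^{k+1}R$. The formula follows from \eqref{eq:eta}.

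For (2), the signed number of trees $c_0(1,2)$ in $\cF$ is the linking number, which is zero. So $\cF=\cF_0\amalg\cF_1$ with $\cF_0$ as in Proposition~\ref{prop:sharp}. Clasper surgery on the unlink gives a link $L'$ of linking number zero that bounds a tower with forest $\cF_1$. Let $L$ run through the links of Proposition~\ref{prop:sharp}. By Lemma~\ref{lem:sum}, the links $L\#L'$ bound towers with forest $\cF$, and $\beta^k$ takes infinitely many values on them.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exist}, \ref{thm:cochran} and~\ref{thm:relative}}

The main step is the following construction.

\begin{proposition}\label{prop:build}
Suppose that $L$ has linking number zero, $\eta(L)=0$, and $L_1$ is algebraically slice. Then $L$ bounds a tower in which all Whitney disks are framed and every tree has a trivalent vertex whose three branches belong to $\{2,(1,1),(1,2)\}$. These trees have order at most $4$ and are not combs.
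\end{proposition}

\subsection{A metabolizer adapted to the second component}

\begin{lemma}\label{lem:metabolizer}
Let $L$ be as in Proposition~\ref{prop:build}, and let $\Sigma$ be a Seifert surface of genus $g$ for $L_1$ that misses $L_2$. There are disjoint simple closed curves $a_1,\dots,a_g\subset\Sigma$, with connected complement, such that $V(a_i,a_j)=0$ and $\lk(a_i,L_2)=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Work in $H_1(\Sigma;\Q)$, and take orthogonal complements with respect to the skew form. Since $L_1$ is algebraically slice, $V$ vanishes on some subspace $H$ of dimension $g$ \cite{Le}. Then $H=H^\perp$, and $PH\cdot H=0$ shows that $PH\subset H$.

Let $E$ be the span of the $P^n\hat L_2$ for $n\geq0$. Since $\eta(L)=0$, Lemma~\ref{lem:seifert} gives $\hat L_2\cdot P^n\hat L_2=0$ for all $n$. By \eqref{eq:adjoint}, $E$ is isotropic and $E^\perp$ is $P$-invariant. So
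\[
H'=E+(H\cap E^\perp)
\]
is isotropic and $P$-invariant, and therefore $V$ vanishes on it. The space $H\cap E^\perp=(H+E)^\perp$ has dimension $g-\dim E+\dim(H\cap E)$, and it meets $E$ in $H\cap E$. Hence $\dim H'=g$. Since $\hat L_2\in H'$, we have $\lk(L_2,b)=\hat L_2\cdot b=0$ for all $b\in H'$.

A basis of the summand $H'\cap H_1(\Sigma;\Z)$ extends to a symplectic basis. It is therefore represented by disjoint simple closed curves with connected complement.
\end{proof}

\subsection{Punctured slicings}
A \emph{punctured slicing} of a link $L$ consists of disjoint $4$--balls $B_1,\dots,B_r$ in the interior of $B^4$ and disjoint connected oriented planar surfaces $Q_j$, properly embedded in $Z=B^4\smallsetminus\bigcup\operatorname{int}B_i$, with $Q_j\cap S^3=L_j$. Put $Q=\bigcup Q_j$. The links $Q\cap\partial B_i$ are the \emph{local links}, and their components on $Q_j$ are labeled $j$. If each local link bounds a tower, then filling in the balls gives a tower bounded by $L$. Its forest is the union of the local forests, with these labels.

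A \emph{ramified Bing double} of a knot is obtained from its untwisted Bing double by replacing the second component with one or more $0$-framed parallel copies, oriented in any way.

\begin{lemma}\label{lem:trade}
Suppose that a solid torus $N\subset\partial B_i$ meets $Q$ in two oppositely oriented $0$-framed parallels of its core, both labeled $1$. Then $L$ has a punctured slicing with the same local links, except that these two curves are replaced by a ramified Bing double of the core whose first component is labeled $1$.
\end{lemma}

\begin{proof}
Let $S\subset N$ be the annulus between the two curves. Let $\rho$ be a spanning arc of $S$, and let $\gamma\subset Q_1$ be an embedded arc with the same endpoints. Since $Z$ is simply connected, $\rho\cup\gamma$ bounds an immersed disk $D$ whose interior lies in $\operatorname{int}Z$ and is transverse to $Q$. Push the double points of $D$ off across $\gamma$. This makes $D$ embedded, at the cost of new intersections with $Q_1$.

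Along $\partial D$ there is a nowhere zero vector field normal to $D$ that is tangent to $S$ on $\rho$ and tangent to $Q_1$ on $\gamma$. Its two parts match at both corners, because $Q_1$ is oriented and the two curves are oppositely oriented. A boundary twist along $\gamma$ changes the relative Euler number of this field by $\pm1$, keeps $D$ embedded, and adds one intersection with $Q_1$. So we may assume that the field extends over $D$. After a finger move we may also assume that the interior of $D$ meets $Q$ in $n\geq1$ points.

Compare this with the following model surface in a collar $\partial B_i\times[0,1]$. Start with the product on the local link. At time $1/3$ add $n$ small parallel disks, each meeting $\rho$ once transversely, and let their boundaries persist. At time $2/3$ attach a band, namely a thin neighborhood of $\rho$ in $S$. In the model, the disk $\rho\times[0,2/3]$ has all the properties of $D$, and the collar is a regular neighborhood of its union with $\partial B_i$. So the extended vector field identifies a regular neighborhood of $\partial B_i\cup D$, together with the part of $Q$ inside it, with the model.

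Add this neighborhood to $B_i$. In the new boundary sphere, the two curves have been fused into the boundary of the disk obtained from $S$ by removing the band, and $n$ parallel circles surround the band. This is a ramified Bing double of the core of $N$. The surface $Q$ has lost $n$ disks, and $Q_1$ has been cut along $\gamma$, which joins two different boundary components. Hence the $Q_j$ are still connected and planar.
\end{proof}

\begin{lemma}\label{lem:ramified}
Let $\Lambda$ be obtained from the Borromean rings by replacing some of the rings with ramified Bing doubles. Then $\Lambda$ bounds a tower with framed Whitney disks, in which each tree has a trivalent vertex with one branch for each ring. For an unchanged ring $e$ the branch is $e$. For a replaced ring it is $(e,e')$, where $e$ is the first component of the ramified Bing double and $e'$ is one of the parallel copies.
\end{lemma}

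\begin{proof}
If there is only one parallel copy each time, $\Lambda$ is an iterated Bing double of the Hopf link. It bounds a tower of framed embedded disks with a single unpaired intersection, whose tree is the one described \cite[Sec.~3]{CST12}. No tree of a Whitney disk or unpaired intersection in this tower contains a label twice.

In a tower with these properties we can add a parallel copy of a component $e'$, as follows. Push off the disk $W_{e'}$. Then, in order of increasing order, push off each Whitney disk $W_{(I,J)}$ with $e'$ in $I$, using the Whitney section that is normal to $W_I$ and tangent to $W_J$. (Near each Whitney arc on $W_I$, the push-off of $W_I$ can be rotated to agree with this section.) The disks being copied are framed and embedded, and their interiors are mutually disjoint because $e'$ never occurs twice. So the only new intersections are parallel copies of old ones, and the copies of paired points are paired by the copies of the Whitney disks. The new forest consists of the old trees and, for each tree containing $e'$, one copy with $e'$ replaced by the new label. The disks are again framed and embedded and no label is repeated, so the step can be iterated.
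\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:build}]
Take $\Sigma$ and $a_1,\dots,a_g$ as in Lemma~\ref{lem:metabolizer}. All pairwise linking numbers of the link $(a_1,\dots,a_g,L_2)$ vanish. By the theorem of Matveev and Murakami--Nakanishi \cite{Ma,MN}, such a link is obtained from the unlink by $\Delta$-moves, that is, by band sums with Borromean rings. The trace of these moves is a punctured slicing of $(a_1,\dots,a_g,L_2)$, with surfaces $S_1,\dots,S_g,Q_2$, whose local links are all Borromean rings.

The Borromean rings have zero linking numbers, so the zero framings on the components of $\partial S_i$ extend to a normal framing of $S_i$. On $a_i$ the zero framing is the one given by $\Sigma$, since $V(a_i,a_i)=0$. Cut $\Sigma$ along the $a_i$, glue in two oppositely oriented parallel copies of each $S_i$, and push the result off $S^3$. This gives a connected planar surface $Q_1$ disjoint from $Q_2$, and so a punctured slicing of $L$. In each of its local links, every Borromean ring either is labeled $2$ or has been replaced by two oppositely oriented $0$-framed parallels labeled $1$.

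Apply Lemma~\ref{lem:trade} to each of these pairs in turn, and then fill in the balls using Lemma~\ref{lem:ramified}. An unchanged ring gives the branch $2$, and a ramified Bing double gives the branch $(1,1)$ or $(1,2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
Given integers $b_i$, almost all zero, perform surgery on the unlink along one $t_i^\infty$-clasper of twisting $b_i$ for each $b_i\neq0$. Call the result a \emph{model link} for the polynomial $\sum b_ix^i$. By Proposition~\ref{prop:comb}(1), this polynomial is its $\eta$-function, and by Theorem~\ref{thm:CST} it bounds a tower with forest $\coprod b_i\cdot t_i^\infty$. Its first component is unknotted, because a clasper with a leaf labeled $2$ does not change the knot type of the first component.

\begin{proof}
For (2), suppose that $\Arf(L_1)=0$. By \cite[Thm.~1.1]{CST17}, $L$ bounds a Cochran tower of order $2k$, and this is $k$-admissible. Conversely, take a $k$-admissible tower with $k\geq2$ and delete all disks that involve the label $2$. What remains has no framed trees of order $\leq2$ and no twisted trees of order $1$, since all such trees without a label $2$ are $2$-critical. Together with a disk for a split unknot, it is a Cochran tower of order $2$. So $\Arf(L_1)=0$ by the same theorem.

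For (1), we may assume by (2) that $\Arf(L_1)=1$. Let $L'$ be the split union of a trefoil and an unknot. It bounds a tower with the single tree $(1,1)^\infty$ \cite[Sec.~1.3]{CST17}, which is not $1$-critical. The link $L\#(-L')$ bounds a $1$-admissible tower by (2). Apply Lemma~\ref{lem:sum}(3) and glue on the tower for $L'$.

For (3), suppose that $L$ bounds a tower whose only combs are trees $t_i^\infty$. By Theorem~\ref{thm:main}(1), only finitely many $\beta^i(L)$ are non-zero. In the sequence given by Theorem~\ref{thm:CST}, concordances and $t_i^\infty$-claspers preserve the algebraic concordance class of the first component. So do all the other claspers, by Proposition~\ref{prop:noncomb}. Hence $L_1$ is algebraically slice.

Conversely, suppose that $L_1$ is algebraically slice and that $\eta(L)$ is a polynomial in $x$. Let $L'$ be a model link for $\eta(L)$. Then Proposition~\ref{prop:build} applies to $L\#(-L')$. By Lemma~\ref{lem:sum}(3), $L$ and $L'$ cobound a tower whose trees are framed, have order at most $4$, and are not combs. Gluing on the tower for $L'$ completes the proof.
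\end{proof}

\subsection{Proof of Theorem~\ref{thm:cochran}}
Say that $L$ has \emph{property $(*)$} if $L_1$ bounds a slice disk in whose complement $L_2$ is null-homotopic. This property is preserved by concordance, by homotopy of $L_2$ in the complement of $L_1$, and by the operations $-L$ and $L\#L'$.

\begin{proof}
A tree that is not $\beta$-bad has a label $2$ and at least one more label in $\{2,\infty\}$. Given a clasper with such a tree, keep one leaf labeled $2$ and prune all the rest to a leaf $A$. Then $A$ is an iterated commutator with an entry that is null-homotopic in $X$, so $A$ is null-homotopic in $X$. The surgery band-sums $L_2$ with a parallel of $A$, and hence changes $L_2$ by a homotopy in $X$. By Theorem~\ref{thm:CST}, every link that bounds a Cochran tower of infinite order has property $(*)$. In particular, model links have it.

Conversely, let $D$ be a slice disk for $L_1$, and let $W_2\subset B^4\smallsetminus D$ be an immersed disk bounded by $L_2$. After cusp homotopies, the signs of the double points of $W_2$ add up to zero. A normal push-off $W_2'$ is then bounded by the zero push-off of $L_2$. For a double point $p$, let $\pm n_p$ be the linking number with $D$ of a loop in $W_2$ that changes sheets at $p$. As in Kirk's computation (\cite{Ki}, \cite[Sec.~2]{CST17}),
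\begin{equation}\label{eq:kirk}
\eta(L)=\pm\sum_p\epsilon_p\,(t^{n_p}+t^{-n_p}).
\end{equation}
Indeed, write $L_2=\partial d$ for a $2$-chain $d$ in $X$ with coefficients in $R$. Since $B^4\smallsetminus D$ is a homology circle, $H_2(B^4\smallsetminus D;\Q(t))=0$. So the cycle $d-W_2$ has zero equivariant intersection number with $W_2'$. The intersection numbers of $d$ and of $W_2$ with $W_2'$ are, up to sign, the two sides of \eqref{eq:kirk}.

Thus $\eta(L)$ is a polynomial in $x$. Let $L'$ be a model link for it. The link $L\#(-L')$ has property $(*)$, and the tower for $L'$ has no $\beta$-bad trees. By Lemma~\ref{lem:sum}(3) it suffices to treat $L\#(-L')$, so we may assume that $\eta(L)=0$.

By \eqref{eq:kirk} and $\sum\epsilon_p=0$, the double points of $W_2$ now fall into pairs with opposite signs and the same $|n_p|$. For each pair, choose the sheets so that the Whitney circle has linking number zero with $W_1=D$, and choose a Whitney disk $W_{(2,2)}$ in $B^4$. Its intersections with $W_1$ cancel algebraically, so they can be paired by Whitney disks $W_{((2,2),1)}$. Every tree of the resulting tower contains the branch $(2,2)$, and none is $t_1=\langle(2,2),1\rangle$. No such tree is $\beta$-bad.
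\end{proof}

\subsection{Proof of Theorem~\ref{thm:relative}}
\begin{proof}
If the invariants agree, apply Proposition~\ref{prop:build} to $L\#(-L')$ and use Lemma~\ref{lem:sum}(3).

Conversely, suppose that $L$ and $L'$ cobound a tower $\cW$ without combs. On the first annulus choose an arc that joins the two boundary circles and misses the rest of $\cW$. Tie the knot $-L_1'$ into the annulus along this arc. This changes neither the forest nor the $\beta^i$ of the two ends, and it adds the same class to the algebraic concordance classes of $L_1$ and $L_1'$. So we may assume that $L_1'$ is slice.

For each $k$, Theorem~\ref{thm:exist} gives a $k$-admissible tower bounded by $L'$. Its union with $\cW$ is a $k$-admissible tower bounded by $L$ with the same combs. So $\beta^k(L)=\beta^k(L')$ by Theorem~\ref{thm:main}(1).

Finally, delete from $\cW$ all disks that involve the label $2$, and glue on a slice disk for $L_1'$. This gives a tower without combs bounded by $L_1$. After adding a split unknot, Theorem~\ref{thm:exist}(3) shows that $L_1$ is algebraically slice.
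\end{proof}

\subsection{More components}\label{subsec:more}
Let $L=(L_1,\dots,L_m)$ satisfy $\lk(L_1,L_j)=0$ for all $j\geq2$, and define combs by the same condition on the label $1$. For distinct $i,j\geq2$, the number $\lambda(L_i,L_j)$ is the invariant $h(L_1,L_i,L_j)$ of Davis and Park. It is a concordance invariant up to powers of $t$, and its Taylor coefficients are their $\gamma$-invariants \cite[Thm.~1.2]{DP}. For $i=j$ it is $\eta(L_1,L_i)$.

\begin{theorem}
Such a link bounds a tower without combs if and only if $L_1$ is algebraically slice and $\lambda(L_i,L_j)=0$ for all $i,j\geq2$.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{prop:noncomb} shows that a clasper whose tree is not a comb preserves $V$, the classes $\hat L_j$ and the linking numbers of $L$. So the conditions are necessary, by Lemma~\ref{lem:seifert}, Theorem~\ref{thm:CST} and concordance invariance.

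If the conditions hold, take $\Sigma$ disjoint from $L_2,\dots,L_m$. Lemma~\ref{lem:seifert} gives $\lk(L_i,L_j)=0$ for $i\neq j$, and $\hat L_i\cdot P^n\hat L_j=0$ for all $i,j\geq2$ and $n\geq0$. In the proof of Lemma~\ref{lem:metabolizer}, let $E$ be the span of all the $P^n\hat L_j$. Then $(a_1,\dots,a_g,L_2,\dots,L_m)$ has vanishing linking numbers, and the proof of Proposition~\ref{prop:build} applies unchanged. Each resulting tree has a vertex whose three branches are of the form $j$ with $j\geq2$, or $(1,j)$ with $j\geq1$. So it is not a comb.
\end{proof}

\end{document}
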